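\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\trel}{T_{\rm rel}}

\begin{document}
\title{Subdiffusive scaling of dipole-conserving lattice gases in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice gases that conserve the number of particles and their centre of mass, with at most $S$ particles per site and moves of range $k$. These cooperative models are the standard examples of fragmentation and of fracton hydrodynamics. For every density strictly between $1/(k-2)$ and $S-1/(k-2)$ we prove the subdiffusive behaviour predicted by physicists. The relaxation time in a box of side $L$ with boundary sources is of order $L^4$ in every dimension, and the density autocorrelation is of order $t^{-d/4}$ for $d\le3$. In one dimension this range of densities is optimal up to its endpoints, and we also prove the conjectured weak fragmentation throughout it. The proof adapts the long range Poincar\'e inequalities and canonical flows developed for the Kob-Andersen model, and adds a way of crossing locally frozen regions at subexponential cost.
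\end{abstract}
\maketitle

{\sl MSC subject classifications}: 60K35, 60J27, 82C22

{\sl Keywords}: dipole conservation, subdiffusion, spectral gap, fragmentation

\section{Introduction}

Dipole-conserving lattice gases are particle systems on $\Z^d$ whose moves preserve two quantities: the number of particles, called the charge, and the sum of their positions, called the dipole moment. Each site holds at most $S$ particles, and each move takes place in a cube of side $k$. A particle can jump only if a nearby particle jumps in the opposite direction. The dynamics is reversible with respect to a family of product measures, but it is very degenerate. An isolated particle never moves, no finite cluster can travel through the vacuum, and configurations with the same charge and dipole moment fall into many mutually inaccessible classes. This last phenomenon is known as \emph{fragmentation} \cite{PPN,Sala,KHN}.

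The models have attracted much attention in physics. They give the averaged evolution of diagonal observables in dipole-conserving random quantum circuits, and they are used to describe cold atoms in strongly tilted lattices \cite{GS}. There are two central predictions.

The first is \emph{subdiffusion} \cite{GLN,Feld,MKH}. Density fluctuations should obey an equation of fourth order in space. The relaxation time on scale $L$ should therefore be of order $L^4$, and autocorrelations should decay like $t^{-d/4}$. This is supported by hydrodynamic arguments and by extensive simulations; see also \cite{HLR,Mee}. Slowly varying test functions show that relaxation cannot be faster \cite{MPHC,OFL}. The difficulty lies in the opposite direction, since one must exclude a further slowdown caused by locally frozen regions. For the models considered here we know of no earlier proof of a polynomial upper bound on the relaxation time, or of any rate of decay of correlations.

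The second prediction is a \emph{freezing transition} in dimension one, found numerically in \cite{MKH}. Pozderac et al.\ \cite{Poz} argued that for unbounded occupation numbers the critical density is $\rho_c=1/(k-2)$. Classen-Howes, Senese and Prakash \cite{CSP} conjectured that for every $S$ the transitions are at $\rho_c$ and $S-\rho_c$. They proved that below $\rho_c$ fragmentation is strong: for typical values of the conserved quantities, every class contains an exponentially small fraction of the configurations. Between the two critical values they gave numerical evidence that it is weak, meaning that one class contains almost all the configurations.

Here we prove weak fragmentation and both subdiffusive laws, the second for $d\le 3$, for all $S$ and $k$ and all densities in $(\rho_c,S-\rho_c)$. Our upper and lower bounds match up to constant factors.

The strategy comes from the proof by Martinelli, Shapira and Toninelli \cite{MST} that the Kob-Andersen model has relaxation time of order $L^2$, which builds on \cite{MT}. They decompose the variance along an ordering of space. When a site is updated, the region ahead of it is then averaged with respect to equilibrium, so any sufficiently likely structure in that region is available. They realise the update by legal moves inside good boxes, and they obtain the exact power of $L$ by averaging over many routes.

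Two obstacles are new in our setting. First, an extra particle cannot be carried away. We replace it by two particles and a hole with the same total dipole moment, and we move these three defects apart. Second, bad boxes cannot be avoided by percolation in one dimension. We cross them by exchanging them with distant good boxes, which preserves the measure, and by storing the resulting dipole moment in a bounded number of other boxes.

Section \ref{sec:model} contains the definitions and the results. Section \ref{sec:upper} proves the upper bounds and, along the way, weak fragmentation. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:end} lists what remains open.

\section{The model and the main results}\label{sec:model}

Fix integers $d\ge1$, $S\ge1$, $k\ge3$, and write $[n]=\{1,\dots,n\}$. A \emph{configuration} on $V\subset\Z^d$ is an element of $\Omega_V=\{0,\dots,S\}^V$. We also use \emph{vectors} $v\in\Z^V$, whose entries are unrestricted. The \emph{charge} and \emph{dipole moment} of a finitely supported vector are
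\[
N(v)=\sum_x v_x,\qquad P(v)=\sum_x x\,v_x .
\]
We call $v$ \emph{neutral} if both vanish. Two vectors are in the same \emph{sector} if their difference is neutral.

Given $\rho\in(0,S)$, let $\mu$ be the product measure with $\mu(\eta_x=j)$ proportional to $\lambda^j$, where $\lambda>0$ is chosen so that $\mu(\eta_x)=\rho$. In finite volume $\mu$ is constant on each sector. A \emph{gate} is a translate $W$ of $[k]^d$. Let $\Pi_Wf(\eta)$ be the uniform average of $f$ over the configurations that agree with $\eta$ outside $W$ and lie in the sector of $\eta$. The generator and the Dirichlet form of the model are
\[
\cL=\sum_W(\Pi_W-1),\qquad \cD(f)=\sum_W\cD_W(f),\qquad \cD_W(f)=\mu\big((f-\Pi_Wf)^2\big).
\]
The process is reversible with respect to $\mu$, and local functions form a core \cite{Lig}. We write $\cC_f(t)=\cov(f,e^{t\cL}f)$.

For $\Lambda=[L]^d$, let $\partial\Lambda$ be the set of sites of $\Lambda$ that belong to a gate not contained in $\Lambda$. In the model with sources, the gates contained in $\Lambda$ act as above, and each site of $\partial\Lambda$ is resampled from $\mu$ at rate one. Its Dirichlet form and relaxation time are
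\[
\cD_\Lambda(f)=\sum_{W\subset\Lambda}\cD_W(f)+\sum_{x\in\partial\Lambda}\mu(\var_xf),\qquad
\trel(L)=\sup_f\frac{\var(f)}{\cD_\Lambda(f)} ,
\]
where $\var_x$ is the variance in $\eta_x$ and $f:\Omega_\Lambda\to\mathbb R$ is non-constant. Our assumption on the density is
\begin{equation}\label{eq:window}
\rho_c<\rho<S-\rho_c,\qquad \rho_c=\frac1{k-2}.
\end{equation}

\begin{maintheorem}\label{thm:1}
Assume \eqref{eq:window}.
\begin{enumerate}[(a)]
\item For every $d\ge1$ there is $C$ such that $C^{-1}L^4\le\trel(L)\le CL^4$ for all $L$.
\item Let $d\le3$ and let $f$ be local. There is $C_f$ such that
\[
\cC_f(t)\le C_f\,t^{-d/4}\qquad\text{for all }t\ge1 .
\]
If $\sum_x\cov(f,\eta_x)\ne0$, for instance if $f=\eta_0$, then also $\cC_f(t)\ge C_f^{-1}t^{-d/4}$.
\end{enumerate}
\end{maintheorem}

In dimension one, a \emph{legal move} is a transition between two configurations of the same sector that differ only within $k$ consecutive sites. Two configurations are \emph{connected inside} an interval $I$ if they are joined by legal moves that change only sites of $I$.

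\begin{maintheorem}[Weak fragmentation]\label{thm:2}
Let $d=1$ and assume \eqref{eq:window}. Let $N_L,P_L$ be integers with $N_L/L\to\rho$ and $P_L/L^2\to\rho/2$, and let $\Sigma_L\subset\Omega_{[L]}$ be the sector with charge $N_L$ and dipole moment $P_L$. There is $c>0$ such that, for large $L$, $\Sigma_L$ is non-empty and all but a fraction $e^{-cL}$ of its elements are connected to each other inside $[L]$.
\end{maintheorem}

In dimension one the range \eqref{eq:window} cannot be enlarged, except possibly by its endpoints.

\begin{proposition}\label{prop:frozen}
Let $d=1$, and let $\rho<\rho_c$ or $\rho>S-\rho_c$. Then $\inf_t\cC_{\eta_0}(t)>0$, and $\trel(L)\ge ce^{cL}$ for some $c>0$.
\end{proposition}

The blockages behind this proposition are known \cite{Poz,CSP}, and exponentially slow thermalisation of strongly fragmented chains coupled to a bath was studied in \cite{Wang}. We include a short proof for completeness.

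\begin{remark}
The spin-one chain with range four simulated in \cite{Feld,MKH} has $S=2$ and $k=4$, so \eqref{eq:window} reads $1/2<\rho<3/2$. The proof of Theorem \ref{thm:1} uses the dynamics only through its Dirichlet form. It therefore applies to all reversible finite range rates whose form is comparable to ours.
\end{remark}

\section{Proof of the upper bounds in Theorem \ref{thm:1}}\label{sec:upper}

The proof has three steps. In Sections \ref{sec:liquid} and \ref{sec:coarse} we identify the dominant class of a one-dimensional sector. In Sections \ref{sec:paths} and \ref{sec:form} we show that a neutral change of a few sites can be realised at a small average cost, using only sites to its right. In Section \ref{sec:long} we combine such changes to move an extra charge to distance $L$.

Throughout this section we assume \eqref{eq:window} and put $a=k-2$, so that $Sa>2$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d,S,k,\rho$. Until the end of Section \ref{sec:paths} the dimension is one.

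\subsection{Liquid configurations}\label{sec:liquid}
We identify a vector $v$ on $[n]$ with its \emph{height profile} $h_j=v_1+\dots+v_j$, $0\le j\le n$, a representation also used in \cite{MPHC}. The sector is determined by $h_n=N(v)$ and by the \emph{area} $\sum_{j<n}h_j=nN(v)-P(v)$.

For $0<i<n$ let $\one_i$ be the indicator of the index $i$. Adding $\one_i$ to the profile moves one particle from site $i+1$ to site $i$. If $|i-j|\le a$, then $h\to h+\one_i-\one_j$ is a legal move whenever both profiles are configurations.

\begin{definition}
A configuration on an interval $I$ is \emph{liquid} if no $a$ consecutive entries are all equal to $0$ or all equal to $S$. It is \emph{meltable} if it is connected inside $I$ to a liquid configuration.
\end{definition}

Meltable configurations play the role of the frameable ones of \cite{TBF,MST}. An integer profile is liquid exactly when
\begin{equation}\label{eq:liquid}
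0\le h_{j+1}-h_j\le S,\qquad 1\le h_{j+a}-h_j\le Sa-1
\end{equation}
for all $j$ for which these differences are defined. The first lemma says that an extra unit of height can travel along a liquid profile.

\begin{lemma}\label{lem:conduct}
Let $g$ be liquid on $[n]$. If $g+\one_i$ and $g+\one_j$ are configurations, they are connected inside $[n]$.
\end{lemma}
\begin{proof}
Let $\eta$ have profile $g$. Call $l$ \emph{open} if $g+\one_l$ is a configuration, that is, if $\eta_l<S$ and $\eta_{l+1}>0$. We may assume that $i<j$ and that no index between them is open. If $j-i\le a$, one move suffices, so let $j-i>a$.

In the word $\eta_{i+1}\cdots\eta_j$, every letter that follows a letter smaller than $S$ is $0$. Hence the word is $S^u0^v$, or $S^us0^v$ with $0<s<S$. Liquidity gives $u,v\le a-1$. Since the length exceeds $a$, we have $u,v\ge2$ in the first case and $u,v\ge1$ in the second.

Let $b$ be the position of the last non-zero letter. Then $2\le b-i\le a$ and $1\le j-b<a$, and $j-b=1$ is possible only if $S\ge2$. The profile $g+\one_i-\one_b+\one_j$ removes one particle from each of the distinct non-empty sites $i+1,b,j+1$. It adds one at each of $i,b+1,j$, where $\eta_i<S$ and $\eta_{b+1}=\eta_j=0$. So it is a configuration, and
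\[
g+\one_i\ \to\ g+\one_i-\one_b+\one_j\ \to\ g+\one_j
\]
are two legal moves.
\end{proof}

Part (i) of the next lemma is a standard argument for height functions.

\begin{lemma}\label{lem:lattice}
Let $h,h'$ be liquid on $[n]$, with the same charge.
\begin{enumerate}[(i)]
\item If $h_j>h'_j$ for some $j$, then $h-\one_j$ is liquid for one such $j$. If $h_j<h'_j$ for some $j$, then $h+\one_j$ is liquid for one such $j$.
\item If $h,h'$ are in the same sector, they are connected inside $[n]$. Hence so are any two meltable configurations of the same sector.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $Sa>2$, each inequality in \eqref{eq:liquid} has the form $h_j-h_l\ge r$ with $r<S(j-l)/2$. Among the $j$ with $h_j>h'_j$, choose one that maximises $h_j-Sj/2$. If $h-\one_j$ is not liquid, then $h_j-h_l=r\le h'_j-h'_l$ for one of these inequalities. This gives $h_l>h'_l$ and $h_l-Sl/2>h_j-Sj/2$, a contradiction. For the second statement, minimise $h_j-Sj/2$ over the $j$ with $h_j<h'_j$.

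(ii) Suppose $h\ne h'$. The areas agree, so (i) gives $i$ with $h_i>h'_i$ and $g=h-\one_i$ liquid, and then $j$ with $g_j<h'_j$ and $g+\one_j$ liquid. Lemma \ref{lem:conduct} connects $h$ to $g+\one_j$, which is closer to $h'$ in $\ell^1$. Now iterate.
\end{proof}

Fix $\beta>0$ with $[\rho-2\beta,\rho+2\beta]\subset(1/a,S-1/a)$, and put $\theta=\beta/10$. Fix $n_0\ge k$ such that $\beta\lfloor n^2/4\rfloor-n\ge2\theta n^2$ for all $n\ge n_0$. A vector $v$ on an interval $I$ is \emph{$\epsilon$-balanced} if
\[
\Big|\sum_{x\in I'}(v_x-\rho)\Big|\le\epsilon|I|\qquad\text{for every interval }I'\subset I .
\]

\begin{lemma}\label{lem:exist}
Let $n\ge n_0$. The sector of a $\theta$-balanced vector on $[n]$ contains a liquid configuration whose last $a$ entries sum to at least $2$.
\end{lemma}
\begin{proof}
Let $h$ be the profile of the vector and $N=h_n$. Define
\[
H^\pm_j=Nj/n\pm\beta\min(j,n-j),\qquad h^\pm_j=\lfloor H^\pm_j\rfloor .
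\]
The increments of $H^\pm$ lie in $(1/a,S-1/a)$. Therefore $h^\pm$ are liquid, have charge $N$, and satisfy $h^\pm_{n-a}\le N-2$. Since $|h_j-Nj/n|\le2\theta n$, the choice of $n_0$ places the area of $h$ between those of $h^-$ and $h^+$. By Lemma \ref{lem:lattice}(i) we can descend from $h^+$ to $h^-$ through liquid profiles, one unit at a time. One of them has the required area.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $|I|\ge n_0$, and let the interval $I'$ consist of $I$ and one more site. If $\eta$ is meltable on $I$ and $\theta$-balanced on both $I$ and $I'$, then it is meltable on $I'$.
\end{lemma}
\begin{proof}
The definitions are invariant under reflection and under $(\eta,\rho)\mapsto(S-\eta,S-\rho)$. So we may take $I=[n]$, $I'=[n+1]$ and $\eta_{n+1}<S$. By Lemmas \ref{lem:lattice} and \ref{lem:exist} we may assume that $\eta$ is liquid on $[n]$ and that $\eta_b+\dots+\eta_n\ge2$, where $b=n-a+1$.

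If $\eta$ is not liquid on $I'$, then $\eta_{b+1}=\dots=\eta_{n+1}=0$ and $\eta_b\ge2$. Let $h$ be its profile and $g=h-\one_b$. The entries of $g$ at the sites $b$ and $b+1$ lie strictly between $0$ and $S$, so $g$ is liquid. By Lemma \ref{lem:exist} the sector of $h$ contains a liquid profile, and its area exceeds that of $g$. Lemma \ref{lem:lattice}(i) thus gives $j$ with $g+\one_j$ liquid. Lemma \ref{lem:conduct} connects it to $h=g+\one_b$.
\end{proof}

\subsection{Coarse graining}\label{sec:coarse}
We cut an interval into consecutive \emph{blocks} of length $\ell\ge n_0$, the last one possibly shorter. A \emph{run} is a union of consecutive blocks. A block is \emph{typical} if it has length $\ell$ and the configuration is $\theta/6$-balanced on it. Put $\kappa=\theta/(6S)$. If a run of $m$ blocks contains at most $\kappa m$ atypical ones, then every interval $I'$ inside the run satisfies
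\begin{equation}\label{eq:run}
\Big|\sum_{x\in I'}(\eta_x-\rho)\Big|\le m\ell\theta/6+\kappa mS\ell=m\ell\theta/3 .
\end{equation}

\begin{lemma}\label{lem:seed}
Let $I$ consist of $m$ blocks. Suppose that at most $\kappa m/4$ of them are marked, including all the atypical ones. There is a set of at least $m/2$ unmarked blocks, determined by the marking, such that $\eta$ is meltable on $I$ as soon as it is meltable on one of them.
\end{lemma}
\begin{proof}
Call a block \emph{safe} if every run containing it has a fraction at most $\kappa$ of marked blocks. Safe blocks are unmarked. The other blocks are covered by runs in which this fraction exceeds $\kappa$, and a minimal such cover contains each block at most twice. So at most $(2/\kappa)(\kappa m/4)=m/2$ blocks are unsafe.

If an interval $I'\subset I$ contains a safe block and meets $m'$ blocks, then $m'\ell\le3|I'|$. By \eqref{eq:run}, $\eta$ is $\theta$-balanced on $I'$. Starting from a meltable safe block, we can therefore add the remaining sites one by one using Lemma \ref{lem:grow}.
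\end{proof}

\begin{proposition}\label{prop:melt}
We have $\mu(\eta\text{ is not meltable on }[n])\le Ce^{-cn}$.
\end{proposition}
\begin{proof}
Fix $\ell\ge\max(n_0,6/\theta)$ so large that a block of length $\ell$ is atypical with probability at most $\kappa/8$, and mark the atypical blocks. The hypothesis of Lemma \ref{lem:seed} fails with probability at most $Ce^{-cn}$. The profile $\lfloor\rho j\rfloor$ is liquid and typical. Hence, conditionally on the marking, the typical blocks are liquid independently with some probability $p>0$. The probability that none of $m/2$ given ones is liquid is at most $(1-p)^{m/2}$.
\end{proof}

From now on all blocks have length $\ell$. A block is \emph{good} if it is typical and meltable, and \emph{bad} otherwise. By Proposition \ref{prop:melt} and Hoeffding's inequality, there are $c_0>0$ and $\ell_*\ge n_0$ such that
\begin{equation}\label{eq:bad}
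\mu(\text{a given block is bad})\le e^{-c_0\ell}\qquad\text{for }\ell\ge\ell_* .
\end{equation}
Marking the bad blocks in Lemma \ref{lem:seed}, and using \eqref{eq:run}, gives the following.

\begin{corollary}\label{cor:run}
On a run of $m$ blocks of which at most $\kappa m/4$ are bad, the configuration is meltable and $\theta/3$-balanced.
\end{corollary}

\subsection{Constructing the canonical paths}\label{sec:paths}
We now connect configurations by paths that disturb only a bounded number of blocks at any time. In the language of \cite{MST}, this bounds the loss of information.

A configuration $\zeta$ on a run $V$ is \emph{dilute} if the indices of any two of its bad blocks differ by at least $D=\lceil8/\kappa\rceil$. Then any run of $m$ blocks in $V$ contains at most $1+\kappa m/8$ bad ones. A vector $v$ on $V$ is a \emph{$K$-perturbation} of $\zeta$ if it differs from $\zeta$ in at most $K$ blocks and $\|v-\zeta\|_1\le KS\ell$. For a configuration, the second condition follows from the first.

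\begin{lemma}\label{lem:dilute}
For every integer $K\ge1$ there is an integer $\Gamma(K)\ge K$ with the following property. Let $\ell\ge n_0$, and let $\zeta$ be dilute on a run $V$ of at least $\Gamma(K)$ blocks.
\begin{enumerate}[(i)]
\item The sector of any $K$-perturbation of $\zeta$ contains a configuration that is a $\Gamma(K)$-perturbation.
\item If two configurations of the same sector are $K$-perturbations of $\zeta$, they are connected inside $V$ through $\Gamma(K)$-perturbations.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
M=\lceil8/\kappa+30KS/\theta\rceil,\quad K_1=15KM,\quad M'=\lceil8(K_1+1)/\kappa\rceil,
\]
and $\Gamma(K)=K_1+(2K_1+2)M'$.

(i) We treat any $15K$-perturbation $v$. Enlarge each block where $v\ne\zeta$ to a run of $M$ blocks in $V$, and let $U(v)$ be the union of these runs. Each maximal interval of $U(v)$ has $m\ge M$ blocks, of which at most $\kappa m/4$ are bad for $\zeta$. On this interval $\zeta$ is $\theta/3$-balanced, so $v$ is $\theta$-balanced because $15KS\ell\le\theta m\ell/2$. Using Lemma \ref{lem:exist}, replace $v$ on each such interval by a configuration with the same charge and dipole moment. The resulting configuration $\bar v$ differs from $\zeta$ in at most $K_1$ blocks.

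(ii) Let $h,h'$ be the two profiles and $\psi=h'-h$. Since $\psi$ has zero sum, its positive and negative parts can be written as
\[
\psi^+=\sum_{s\le T}\one_{i_s},\qquad \psi^-=\sum_{s\le T}\one_{j_s},
\]
with $(i_s)$ and $(j_s)$ non-decreasing. For $t=1,\dots,T$, and for $z$ moving from $j_t$ to $i_t$ in unit steps, consider the profile
\[
h+\sum_{s<t}\one_{i_s}-\sum_{s\le t}\one_{j_s}+\one_z .
\]
This sequence of vectors leads from $h$ to $h'$. Consecutive terms differ by a neutral vector supported on three consecutive sites.

Each of the two partial sums equals $\psi^\pm$ to the left of some index, lies between $0$ and $\psi^\pm$ at that index, and vanishes to its right. Its increments are therefore supported on those of $\psi$ and on two more sites. Both $\max|\psi|$ and the total variation of $\psi$ are at most $2KS\ell$, so each partial sum has total variation at most $6KS\ell$. It follows that all the vectors of the sequence are $15K$-perturbations of $\zeta$.

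Replace each intermediate vector $v$ by $\bar v$. For the first and last vectors put $\bar v=v$ and $U(v)=\emptyset$. Let $v,v'$ be consecutive. Take the blocks of $U(v)\cup U(v')$ and the at most two blocks where $v\ne v'$. Enlarge each to a run of $M'$ blocks in $V$, and call the union $U$. Then $\bar v$ and $\bar v'$ agree outside $U$, and they are in the same sector on each maximal interval of $U$. If this interval has $m\ge M'$ blocks, each of them has at most $1+K_1+\kappa m/8\le\kappa m/4$ bad blocks there. By Corollary \ref{cor:run} and Lemma \ref{lem:lattice}(ii), they are joined by legal moves that change only sites of $U$. Along these moves at most $\Gamma(K)$ blocks differ from $\zeta$.
\end{proof}

To store dipole moment we use the following vector, where $\delta_x$ is the unit charge at $x$. Given sites $y<y'$ and $p\in\Z$, write $p=q(y'-y)+s$ with $0\le s<y'-y$. Then
\begin{equation}\label{eq:store}
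q(\delta_{y'}-\delta_y)+\delta_{y+s}-\delta_y
\end{equation}
has charge $0$ and dipole moment $p$. It is supported on at most three sites of $[y,y']$, and its $\ell^1$ norm is at most $2|q|+2$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix an integer $m\ge\Gamma(3)$, and let $\ell=\lfloor L/m\rfloor$ and $V=[m\ell]$. By \eqref{eq:bad} and the law of large numbers, the following holds with probability at least $1/2$ for large $L$: all the blocks of $V$ are good, $N_L-N(\eta)=o(L)$, and $P_L-P(\eta)=o(L^2)$.

For such $\eta$, correct the charge at site $1$, and then correct the dipole moment by \eqref{eq:store} with $y=1$ and $y'=m\ell$. On $V$ this gives a $3$-perturbation of $\eta$. By Lemma \ref{lem:dilute}(i), $\eta$ differs from an element of $\Sigma_L$ in at most $\Gamma(3)$ blocks. Hence $1/2\le2^me^{C\ell}\mu(\Sigma_L)$, with $C$ independent of $m$. Since $m$ is arbitrary, $\mu(\Sigma_L)\ge e^{-o(L)}$.

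As $\mu$ is constant on $\Sigma_L$, Proposition \ref{prop:melt} shows that all but an exponentially small fraction of $\Sigma_L$ is meltable. Lemma \ref{lem:lattice}(ii) concludes the proof.
\end{proof}

Next we allow the bad blocks to cluster. The essential point is that $K_*$ below does not depend on their number $J$.

\begin{proposition}\label{prop:paths}
For every $K$ there is $K_*$ with the following property. For every $J\ge1$ there is $A\ge J$ such that, for all $\ell\ge n_0$, the statement below holds.

Let $\eta,\eta'$ be configurations of the same sector on a run of $A$ blocks. Suppose that $\eta$ has at most $J$ bad blocks, and that $\eta,\eta'$ differ in at most $K$ blocks, all among the first $J$. Then they are connected inside the run through configurations each of which differs in at most $K_*$ blocks from some permutation of the blocks of $\eta$.
\end{proposition}
\begin{proof}
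Put $K_2=\Gamma(K+4)+K$ and $K_*=\Gamma(K_2+2)+K$. Let $n_1=\max(JD,K_*)$, $B=2J+2$ and $A=n_1B^{J+1}$. By the pigeonhole principle there is $n=n_1B^i$, with $0\le i\le J$, such that the blocks $n+1,\dots,Bn$ are all good for $\eta$. Call their union $V_0$.

Let $b_1>\dots>b_r$, with $r\le J$, be the bad blocks of $\eta$ among the first $n$. Let $V_j$ be the run of blocks $b_j,\dots,Bn$. For $\omega\in\{\eta,\eta'\}$, obtain $\omega^j$ from $\omega$ by exchanging the contents of the blocks $b_i$ and $n+iD$ for each $i\le j$. Then $\eta^j$ is dilute on $V_j$, and $\eta^r$ is dilute on the first $Bn$ blocks.

These exchanges change the dipole moment by at most $2JSn\ell^2$. The end sites $y,y'$ of $V_0$ satisfy $y'-y\ge2Jn\ell$. So we can restore the dipole moment by adding to $\omega^j$ a vector \eqref{eq:store} with $|q|\le S\ell$. On $V_0$ the result is a $(K+4)$-perturbation of $\eta^j$. By Lemma \ref{lem:dilute}(i) there is a configuration $\xi^j(\omega)$ in the sector of $\eta$ that equals $\omega^j$ outside $V_0$ and differs from $\eta^j$ in at most $K_2$ blocks. For $j=0$ we take $\xi^0(\omega)=\omega$.

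The configurations $\xi^{j-1}(\omega)$ and $\xi^j(\omega)$ agree outside $V_j$, and on $V_j$ they are $(K_2+2)$-perturbations of $\eta^j$. Lemma \ref{lem:dilute}(ii) connects them. Applied on the first $Bn$ blocks, it also connects $\xi^r(\eta)$ to $\xi^r(\eta')$. Every configuration on these paths differs from some $\eta^j$ in at most $K_*$ blocks.
\end{proof}

\subsection{From the canonical paths to the Dirichlet form}\label{sec:form}
We return to general $d$. For $w\in\Z^d$ let
\[
Q_wf(\eta)=\sum_{\eta'}\big(f(\eta')-f(\eta)\big)^2,\qquad \cE_w(f)=\mu(Q_wf).
\]
The sum runs over the configurations $\eta'$ in the sector of $\eta$ that differ from $\eta$ only on one of the $d$ segments $w+\{0,\dots,k-1\}\vec e_i$. These segments lie in a single gate, so
\begin{equation}\label{eq:ED}
\sum_w\cE_w(f)\le C\,\cD(f).
\end{equation}
For a vector $\varphi$, let $\nabla_\varphi f(\eta)=f(\eta+\varphi)-f(\eta)$ if $\eta+\varphi$ is a configuration, and $\nabla_\varphi f(\eta)=0$ otherwise. Norms of functions refer to $L^p(\mu)$.

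\begin{proposition}\label{prop:move}
For every $\alpha>0$ there are $C_\alpha<\infty$ and $\gamma\in(0,\alpha]$ with the following property. Let $\varphi$ be neutral, with at most $30$ non-zero entries, and supported on a segment $z+\{0,\dots,r-1\}\vec e_i$. Then for all local $f$
\[
\|\nabla_\varphi f\|_{3/2}\le C_\alpha e^{\alpha r}\sum_{w\ge0}e^{-\gamma w}\,\cE_{z+w\vec e_i}(f)^{1/2}.
\]
\end{proposition}
\begin{proof}
It suffices to treat $d=1$ and $z=0$. For general $d$, apply that case conditionally on the sites off the line, take the $L^2$ norm over those sites, and use Minkowski's inequality.

Let $K_*$ be given by Proposition \ref{prop:paths} for $K=30$, and put $C_1=1+K_*\log(S+1)$. Choose $J$ such that
\[
C_1/J\le\alpha,\qquad c_0J/6\ge C_1+1,
\]
and let $A$ be the corresponding number of blocks. For $\ell\ge\ell_0=\max(\ell_*,\lceil r/J\rceil)$, cut $[0,A\ell)$ into $A$ blocks, and let $G_\ell$ be the event that at most $J$ of them are bad. By \eqref{eq:bad}, $\mu(G_\ell^c)\le2^Ae^{-c_0J\ell}$.

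Let $\cN(\eta)$ be the set of configurations in the sector of $\eta$ that are obtained by permuting these $A$ blocks and then changing at most $K_*$ of them. The relation $\xi\in\cN(\eta)$ is symmetric, related configurations have the same weight, and
\[
|\cN(\eta)|\le Z_\ell:=A!\,2^A(S+1)^{K_*\ell}.
\]
If $\eta\in G_\ell$ and $\eta+\varphi$ is a configuration, Proposition \ref{prop:paths} joins them by a path in $\cN(\eta)$. We may take the path self-avoiding, so by Cauchy--Schwarz
\[
(\nabla_\varphi f(\eta))^2\le Z_\ell\sum_{\xi\in\cN(\eta)}\ \sum_{0\le w<A\ell}Q_wf(\xi).
\]
Averaging over $\eta$ gives
\[
\|\one_{G_\ell}\nabla_\varphi f\|_2\le Z_\ell\Big(\sum_{0\le w<A\ell}\cE_w(f)\Big)^{1/2}\le A!\,2^Ae^{C_1\ell}\sum_{w\ge0}e^{-w/A}\cE_w(f)^{1/2}.
\]
Almost surely some $G_\ell$ occurs. Decomposing according to the first one and using H\"older's inequality, we get
\[
\|\nabla_\varphi f\|_{3/2}\le\|\one_{G_{\ell_0}}\nabla_\varphi f\|_2+\sum_{\ell>\ell_0}\mu(G_{\ell-1}^c)^{1/6}\,\|\one_{G_\ell}\nabla_\varphi f\|_2 .
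\]
By the choice of $J$, the series $\sum_\ell e^{C_1\ell-c_0J(\ell-1)/6}$ converges, and $e^{C_1\ell_0}\le Ce^{\alpha r}$. The claim follows with $\gamma=\min(\alpha,1/A)$.
\end{proof}

\subsection{A long range Poincar\'e inequality}\label{sec:long}
Let $\mathbb O=\{0,1,\dots\}^d$, and write $|x|$ for the supremum norm. The next inequality bounds the effect of updating the origin once the rest of the orthant has been averaged.

\begin{proposition}\label{prop:long}
Let $d\le3$ and $L\ge1$. For every local function $f$ on $\Omega_{\mathbb O}$,
\[
\var\big(\mu(f\mid\eta_0)\big)\le CL^{4-d}\sum_{w\in\mathbb O}\cE_w(f)+CL^{-d}\mu(f^2).
\]
The last term can be omitted if $f$ depends only on the sites of $[0,L)^d$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of routes.}
A \emph{list} is a finite sequence of non-negative integers, each carrying a sign, with repetitions allowed. In formulas it stands for the corresponding signed sum of unit charges. The list
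\[
\sigma_s=\delta_s+\delta_{2s}-\delta_{3s}
\]
has charge $1$ and dipole moment $0$, and $\sigma_0=\delta_0$ as a vector.

We advance a positive point $x$ and a negative point $x'\ge x$ by one unit each, as follows. First replace $x$ by $x+1$ and append the pair $\delta_z-\delta_{z+1}$ with $z=x$. Then increase $z$ in unit steps up to $x'$. Finally delete the pair and replace $x'$ by $x'+1$. The first and last steps leave the vector unchanged, and each other step adds a neutral vector on three consecutive sites. Doing this for
\[
(x,x')=(s,3s),\quad(2s,3s+1),\quad(2s+1,3s+2)
\]
leads from $\sigma_s$ to $\sigma_{s+1}$ in at most $C(s+1)$ steps. All the lists have at most five points, lying in $[s,3s+3]$. Each point of a list is within distance one of a point of the previous list.

Choose $y$ uniformly in $\{L,\dots,2L-1\}^d$, and write $\mathbb E$ for the average over $y$. Take an increasing nearest neighbour path from $0$ to $y$ that stays within distance one of the straight segment. To a vertex $s$ of the path attach the lists $(\sigma_{s_1},\dots,\sigma_{s_d})$. Along an edge from $s$ to $s+\vec e_i$, change the $i$-th list as above. This defines lists $(\pi^1_t,\dots,\pi^d_t)$ for $0\le t\le T$. Let $X_t\subset\mathbb O$ be the product of their sets of points. We claim that
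\begin{equation}\label{eq:visits}
\nu(x):=\mathbb E\,\#\{t:x\in X_t\}\le C(1+|x|)^{2-d}\,\one_{\{|x|\le CL\}} .
\end{equation}

If the path contains a vertex $s$ with $|s|\ge2$, then $y$ is within distance $4L/|s|$ of the line $\mathbb Rs$. So each vertex $s$ is used with probability at most $C(1+|s|)^{1-d}$. Along the edge from $s$ to $s+\vec e_i$, the condition $x\in X_t$ forces
\[
s_i\le x_i\le3s_i+3,\qquad x_j\in\{s_j,2s_j,3s_j\}\quad(j\ne i).
\]
This leaves at most $C(1+|x|)$ edges, and for all of them $1+|s|$ is comparable to $1+|x|$. For a bounded number of these edges $x_i$ is within distance $3$ of $s_i$, $2s_i$ or $3s_i$, and each of them contributes at most $C(1+|x|)$ times $t$. Along the others only the travelling pair visits $x_i$, and it does so at most six times. This proves \eqref{eq:visits}. Since $d\le3$, it follows that
\begin{equation}\label{eq:energy}
\sum_x\nu(x)^2\le CL^{4-d}.
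\end{equation}

\emph{Step 2: making room for the charges.}
Fix $y$. Adding the tensor product $\pi^1_t\otimes\dots\otimes\pi^d_t$ to $\eta$ need not give a configuration, so we prepare a sequence of substitutes. For each $i$, $t$ and $n\ge1$, obtain $\psi^i_{t,n}$ from $\pi^i_t$ by replacing each signed point $\pm\delta_x$ with
\[
\pm(\delta_{x+u}+\delta_{x+2u}-\delta_{x+3u}).
\]
This is a neutral change. We choose the integers $u\ge1$ one after the other, in order of increasing $n$. We require that the three new sites have not yet been used, for this $i$, at the times $t-1,t,t+1$. At most $45n$ sites are excluded and each rules out at most three values of $u$, so we can take $u\le136n$. At time $0$ we add one more substitute, $\psi^i_{0,0}=\delta_0$.

Each $\psi^i_{t,n}$ has at most $15$ non-zero entries, all equal to $\pm1$. Moreover,
\begin{equation}\label{eq:disjoint}
\psi^i_{t,n},\ \psi^i_{t',n'}\text{ have disjoint supports if }|t-t'|\le1\text{ and }(t,n)\ne(t',n').
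\end{equation}
Put $\Psi_{t,n}=\psi^1_{t,n}\otimes\dots\otimes\psi^d_{t,n}$, and say that a vector $\Psi$ \emph{fits} if $\eta+\Psi$ is a configuration. For fixed $t$, the events that the $\Psi_{t,n}$ fit are independent, and each has probability at least $c$. So the least $n$ for which $\Psi_{t,n}$ fits, denoted by $n_t(\eta)$, satisfies $\mu(n_t\ge n)\le Ce^{-cn}$. Define
\[
F_t(\eta)=f(\eta+\Psi_{t,n_t(\eta)}).
\]

\emph{Step 3: the cost of one step.}
We show that, for some $\gamma>0$,
\begin{equation}\label{eq:step}
\|F_{t+1}-F_t\|_1\le C\sum_{x\in X_t}\sum_{w\in\mathbb O}e^{-\gamma|w-x|}\,\cE_w(f)^{1/2}.
\end{equation}
Given $n,n'$ and $m>\max(n,n')$, consider the \emph{hybrids}
\[
\psi^1_{t,m}\otimes\dots\otimes\psi^i_{t,m}\otimes\psi^{i+1}_\tau\otimes\dots\otimes\psi^d_\tau,\qquad 1\le i\le d,\quad\tau\in\{(t,n),(t+1,n')\}.
\]
By \eqref{eq:disjoint}, for fixed $n,n'$ distinct hybrids have disjoint supports, also when $m$ varies. The events that all the hybrids of index $m$ fit are thus independent in $m$, each with probability at least $c$. Let $m(\eta)$ be the least such $m$ for $n=n_t(\eta)$ and $n'=n_{t+1}(\eta)$. Then
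\begin{equation}\label{eq:tail}
\mu\big(m(\eta)>2j\big)\le\mu\big(\max(n_t,n_{t+1})>j\big)+(j+1)^2(1-c)^j\le Ce^{-c'j}.
\end{equation}

Let $E$ be the event that $(n_t,n_{t+1},m(\eta))$ equals a given triple $(n,n',m)$. On $E$ the hybrids form a chain of fitting vectors from $\Psi_{t,n}$ to $\Psi_{t,m}$, and from there to $\Psi_{t+1,n'}$. Each link changes a single factor. For $\tau=(t',n'')$ the change is, up to sign,
\[
\psi^i_{t,m}-\psi^i_\tau=(\psi^i_{t,m}-\pi^i_t)+(\pi^i_t-\pi^i_{t'})+(\pi^i_{t'}-\psi^i_\tau).
\]
This vector has at most $30$ non-zero entries. It is a sum of at most $11$ neutral vectors, each supported on an interval within distance $Cm$ of a point of $\pi^i_t$. Merging overlapping intervals, we write it as a sum of neutral pieces with disjoint supports of diameter at most $Cm$.

The link adds or subtracts these pieces on at most $15^{d-1}$ lines parallel to $\vec e_i$, and we perform these operations one at a time. Every intermediate vector fits, because at each site it agrees with one end of the link. We obtain vectors $\chi_0=\Psi_{t,n},\dots,\chi_R=\Psi_{t+1,n'}$, with $R\le C$, which do not depend on $\eta\in E$. They all have charge $1$ and fit on $E$. Each $\varphi_j=\chi_{j+1}-\chi_j$ satisfies the hypotheses of Proposition \ref{prop:move}, with $r\le Cm$ and with $z\in\mathbb O$ within distance $Cm$ of $X_t$.

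Adding a fitting vector of charge $1$ multiplies the weight of a configuration by $\lambda$. So H\"older's inequality, \eqref{eq:tail} and Proposition \ref{prop:move} give
\begin{align*}
\mu\big(\one_E|F_{t+1}-F_t|\big)&\le\mu(E)^{1/3}\lambda^{-2/3}\sum_j\|\nabla_{\varphi_j}f\|_{3/2}\\
&\le CC_\alpha\,e^{-cm+C\alpha m}\sum_{x\in X_t}\sum_{w\in\mathbb O}e^{-\gamma|w-x|}\cE_w(f)^{1/2}.
\end{align*}
We used $\gamma\le\alpha$ to move the centre of the exponential weight from $z$ to $x$. Here $c$ and $C$ do not depend on $\alpha$. Fix $\alpha$ with $C\alpha\le c/2$. Summing over $m$ and over $n,n'<m$ proves \eqref{eq:step}.

Now sum \eqref{eq:step} over $t$ and average over $y$. Cauchy--Schwarz, Young's convolution inequality and \eqref{eq:energy} yield
\begin{equation}\label{eq:flow}
\mathbb E\|F_T-F_0\|_1\le C\Big(L^{4-d}\sum_{w\in\mathbb O}\cE_w(f)\Big)^{1/2}.
\end{equation}

\emph{Step 4: the two ends of the route.}
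Fix $0\le j<S$. On $\{\eta_0=j\}$ we have $F_0(\eta)=f(\eta+\delta_0)$, so
\begin{equation}\label{eq:start}
\mu\big(\one_{\{\eta_0=j\}}(F_0-f)\big)=\mu(\eta_0=j)\big[\mu(f\mid\eta_0=j+1)-\mu(f\mid\eta_0=j)\big].
\end{equation}
At the other end, every $\Psi_{T,n}$ is supported in $(L,\infty)^d$. In particular $F_T=f$ if $f$ depends only on $[0,L)^d$.

For general $f$, put $\tilde f=\one_{\{\eta_0=j\}}f$. Let $E_n=\{n_T=n\}$, and let $E_n'$ be its image under $\eta\mapsto\eta+\Psi_{T,n}$. Then
\[
\mu\big(\one_{\{\eta_0=j\}}(F_T-f)\big)=\sum_{n\ge1}\mu(g_{y,n}\tilde f),\qquad g_{y,n}=\lambda^{-1}\one_{E'_n}-\one_{E_n}.
\]
The function $g_{y,n}$ has mean zero and satisfies $\|g_{y,n}\|_2\le Ce^{-cn}$. It depends only on the sites within distance $Cn$ of $\prod_i\{y_i,2y_i,3y_i\}$. For two independent choices of $y$, these sets of sites meet with probability at most $Cn^dL^{-d}$. When they are disjoint, the two functions are orthogonal. Hence $\|\mathbb Eg_{y,n}\|_2\le Cn^{d/2}e^{-cn}L^{-d/2}$, and
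\begin{equation}\label{eq:end}
\big|\mathbb E\,\mu\big(\one_{\{\eta_0=j\}}(F_T-f)\big)\big|\le CL^{-d/2}\|f\|_2 .
\end{equation}
Together, \eqref{eq:flow}, \eqref{eq:start} and \eqref{eq:end} bound all the increments of $j\mapsto\mu(f\mid\eta_0=j)$. This proves the proposition.
\end{proof}

\subsection{Completing the proof of the upper bounds}
Order $\Z^d$ lexicographically. For a local function $u$ let
\[
\Delta_xu=\mu(u\mid\eta_z,\ z\preceq x)-\mu(u\mid\eta_z,\ z\prec x).
\]
These martingale increments are orthogonal and sum to $u-\mu(u)$. They vanish at the sites on which $u$ does not depend. The orthant $x+\mathbb O$ is contained in $\{z\succeq x\}$. We apply Proposition \ref{prop:long} in this orthant, conditionally on the sites outside it. Jensen's inequality then gives, for $d\le3$ and every $L\ge1$,
\begin{equation}\label{eq:increment}
\|\Delta_xu\|_2^2\le CL^{4-d}\sum_w\cE_w(u)+CL^{-d}\mu(u^2).
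\end{equation}

\emph{The relaxation time.} First let $d=1$, and let $u$ depend only on $[L]$. For $x\in[L]$ the last term of \eqref{eq:increment} can be omitted. Summing over $x$ gives
\begin{equation}\label{eq:poincare}
\var(u)\le CL^4\sum_w\cE_w(u).
\end{equation}
In any dimension, the variance under a product measure is at most the sum of the expected conditional variances on the lines parallel to $\vec e_1$. Applying \eqref{eq:poincare} on each line shows that it holds for functions on $\Omega_\Lambda$ for every $d$. If $W\not\subset\Lambda$, then
\[
\cD_W(u)\le\mu(\var_Wu)\le\sum_{x\in W\cap\Lambda}\mu(\var_xu),
\]
and $W\cap\Lambda\subset\partial\Lambda$. So $\cD(u)\le C\cD_\Lambda(u)$. With \eqref{eq:ED} this proves $\trel(L)\le CL^4$.

\emph{The autocorrelation.} By the spectral theorem $\cC_f$ is non-negative and non-increasing, and
\begin{equation}\label{eq:resolvent}
\cR(\epsilon):=\int_0^\infty e^{-\epsilon t}\cC_f(t)\,dt=\sup_{u\text{ local},\,u\ne0}\frac{\cov(f,u)^2}{\epsilon\mu(u^2)+\cD(u)} .
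\end{equation}
We have $\cov(f,u)=\sum_x\mu(\Delta_xf\,\Delta_xu)$, where only the sites on which $f$ depends contribute. By \eqref{eq:increment} and \eqref{eq:ED},
\[
\cov(f,u)^2\le C_fL^{4-d}\big(\cD(u)+L^{-4}\mu(u^2)\big).
\]
Taking $L=\lceil\epsilon^{-1/4}\rceil$ gives $\cR(\epsilon)\le C_f\epsilon^{d/4-1}$ for $\epsilon\le1$. Since $t\,\cC_f(t)\le e\,\cR(1/t)$, we conclude that $\cC_f(t)\le C_ft^{-d/4}$. \qed

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{The test function}
The lower bounds in Theorem \ref{thm:1} follow from the usual slowly varying test function. For a smooth, compactly supported $g\not\equiv0$ on $\mathbb R^d$, let
\[
u(\eta)=\sum_xg(x/L)(\eta_x-\rho).
\]
Then $\mu(u^2)$ is of order $L^d$ for large $L$. A move in a gate does not change $\sum_xl(x)\eta_x$ when $l$ is affine. By Taylor's formula it therefore changes $u$ by at most $C_gL^{-2}$. Only $C_gL^d$ gates contribute, so $\cD(u)\le C_gL^{d-4}$.

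If $g$ is supported in $(0,1)^d$, the sources do not contribute to $\cD_\Lambda(u)$ for large $L$. This gives $\trel(L)\ge cL^4$.

For part (b), take $g=1$ near the origin. Then $\cov(f,u)=\sum_x\cov(f,\eta_x)\ne0$ for large $L$. With $L=\lceil\epsilon^{-1/4}\rceil$, formula \eqref{eq:resolvent} gives $\cR(\epsilon)\ge c_f\epsilon^{d/4-1}$ for small $\epsilon$. Let $t\ge1$ and $\epsilon=b/t$. Split the integral in \eqref{eq:resolvent} at time $t$, using the upper bound before $t$ and monotonicity after $t$. For small $b$ we obtain
\[
c_f\,b^{d/4-1}t^{1-d/4}\le C_f\,t^{1-d/4}+\frac tb\,\cC_f(t).
\]
Since $d<4$, we can fix $b$ so that $c_fb^{d/4-1}\ge2C_f$. Then $\cC_f(t)\ge bC_ft^{-d/4}$. This completes the proof of Theorem \ref{thm:1}. \qed

\subsection{The frozen phase}
We prove Proposition \ref{prop:frozen}. By the symmetry $\eta\mapsto S-\eta$ we may assume $\rho<1/a$, where $a=k-2$. Let $0<x_1\le x_2\le\cdots$ be the positions of the particles to the right of the origin, and put
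\[
t_j=x_j-aj-k,\qquad T_j=t_1+\dots+t_j,\qquad T_0=0 .
\]
Let $E$ be the event that $\eta_0=0$, that all $T_j\ge0$, and that the same holds for the reflected configuration.

We have $\mu(E)>0$. Indeed, $x_j/j\to1/\rho>a$ almost surely, so $\inf_jt_j$ is finite. Inserting a long empty interval around the origin then makes all the $t_j$ non-negative with positive probability.

The event $E$ is preserved by legal moves. On $E$ the interval $[-k,k]$ is empty, so a gate containing particles lies on one side of the origin, say the right. Let these particles have labels $i+1,\dots,i+r$. The move preserves $T_j$ for $j\le i$ and for $j\ge i+r$. Suppose that after the move some intermediate $T_j$ is negative. Then there are $i<j_1<j_2\le i+r$ with $t_{j_1}\le-1$ and $t_{j_2}\ge1$. This gives $x_{j_2}-x_{j_1}\ge a+2=k$, which is impossible inside a gate. Hence $e^{t\cL}\eta_0=0$ on $E$, and
\[
\cC_{\eta_0}(2t)=\|e^{t\cL}\eta_0-\rho\|_2^2\ge\rho^2\mu(E).
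\]

Finally, centre $\Lambda$ at the origin, and define $E_\Lambda$ in the same way using only the particles in $\Lambda$. Then $\mu(E)\le\mu(E_\Lambda)\le\mu(\eta_0=0)$, so $\var(\one_{E_\Lambda})\ge c$. The gates do not change $\one_{E_\Lambda}$.

Suppose that each half of $\Lambda$ holds at most $(L/2-2k)/a-S$ particles. Then every particle in $\partial\Lambda$ has $t_j\ge0$, both before and after a source update. So such an update does not change $\one_{E_\Lambda}$ either. Since $\rho<1/a$, this condition fails with probability at most $Ce^{-cL}$. Thus $\cD_\Lambda(\one_{E_\Lambda})\le Ce^{-cL}$, which gives the bound on $\trel(L)$. \qed

\section{Concluding remarks and further questions}\label{sec:end}

In dimension one, our results determine the phase of the model at every density other than $\rho_c$ and $S-\rho_c$. They give no information at these two points, where transport is poorly understood \cite{MKH,CSP}. For $d\ge2$ we have used only moves along coordinate lines, and we do not claim that \eqref{eq:window} is necessary there.

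The restriction $d\le3$ in Theorem \ref{thm:1}(b) is inherent in the use of the Laplace transform. For $d>4$ the expected decay is integrable, so the size of $\cR(\epsilon)$ no longer determines it, and for $d=4$ the method loses a logarithm.

We have not shown that $t^{d/4}\cC_{\eta_0}(t)$ converges, nor derived the fourth order equation predicted in \cite{GLN,Feld}. The same papers predict the dynamical exponent $2m+2$ when all moments up to order $m$ are conserved. Extending our argument to that case would first require a substitute for the liquid configurations of Section \ref{sec:liquid}.

\end{document}
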